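\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\pa}{\partial}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}

\begin{document}

\title{Central extensions of Lie groups from singular cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a Lie group $G$ act on a manifold $M$, preserving a differential
character with curvature $\om\in\Omega^{k+1}(M)$. Every class in
$H_{k-1}(M,\Z)$ determines a central extension of the Lie algebra of $G$
by~$\R$. We give an elementary proof of the theorem of Diez, Janssens, Neeb
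and Vizman that integrates these extensions to smooth central extensions of
$G$ by the circle. We represent the class by a singular cycle $z$, and build
the group from $k$-chains with boundary $z-gz$. Its smooth structure and its
Lie bracket both come from one lemma on families of chains. The argument
works for every manifold $M$ and every class fixed by~$G$.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In this paper, we give a short proof of the main theorem of~\cite{DJNV21},
which integrates a lattice of central Lie algebra extensions to the group
level.

To recall these extensions, let $\om$ be a closed $(k+1)$-form with integral
periods on a manifold $M$, where $k\geq 1$. Let $G$ be a Lie group, possibly
of infinite dimension, with Lie algebra $\fg$. A smooth action of $G$ on $M$
is \emph{exact} if $\om$ is invariant and all the forms $i_{X_M}\om$,
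$X\in\fg$, are exact. The pairs $(X,[\psi])$, where $\psi$ is a primitive of
$i_{X_M}\om$ taken modulo exact forms, then form a central extension of $\fg$
by $H^{k-1}(M,\R)$, with bracket
\[
 \bigl[(X,[\psi]),(Y,[\psi'])\bigr]=\bigl([X,Y],[i_{X_M}i_{Y_M}\om]\bigr).
\]
Pushing it forward along $\lambda\in H^{k-1}(M,\R)^*$ gives a central
extension $\widehat\fg_\lambda$ of $\fg$ by~$\R$. If $\lambda$ is integration
over a $(k-1)$-cycle $z$, then the map $(X,[\psi])\mapsto(X,\int_z\psi)$
identifies $\widehat\fg_\lambda$ with $\fg\oplus\R$, equipped with the bracket
\begin{equation}\label{eq:tau}
 [(X,x),(Y,y)]=\bigl([X,Y],\tau_z(X,Y)\bigr),\qquad
 \tau_z(X,Y):=\int_z i_{X_M}i_{Y_M}\om .
\end{equation}
We call $\widehat\fg_\lambda$ \emph{integrable} if it is the Lie algebra
extension of a smooth central extension $\T\to\widehat G\to G$.

Two cases are classical. For a symplectic form, integrability comes from the
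prequantization of Kostant and Souriau \cite{Ko70,So70}. For a volume form,
one obtains the extensions of Lichnerowicz \cite{Li74}. These were integrated
by Ismagilov \cite[\S25.3]{Is96} and by Haller and Vizman \cite{HV04}; see
also~\cite{DJNV20}.

For general $k$, Diez, Janssens, Neeb and Vizman \cite[Thm.~5.4]{DJNV21} show
that $\widehat\fg_\lambda$ is integrable for every integral $\lambda$. They
assume that $M$ is compact and orientable, and that $G$ is a Fr\'echet--Lie
group which preserves a differential character $h$ with curvature $\om$ and
acts by maps homotopic to the identity. Their proof uses the product and the
fiber integration of differential characters \cite{BB14} to obtain a character
of degree one on a mapping space. They realize this character by a circle
bundle with connection, lift the action to the bundle, and get a Lie group by
extending a theorem of Neeb and Vizman \cite{NV03} to disconnected groups. For
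$k=2$, Janssens and Kristel \cite{JK24} use bundle gerbes and fusion bundles
over the loop space to remove the homotopy condition, and to construct a
single abelian extension by $H^1(M,\T)$.

Our proof uses none of these constructions. We write the group down directly:
\begin{gather*}
 \widehat G_z=\bigl\{[g,c,t] \;:\; g\in G,\ c\in C_k(M),\ \pa c=z-gz,\
 t\in\T\bigr\},\\
 [g,c,t]\,[g',c',t']=[gg',\,c+gc',\,t+t'],
\end{gather*}
where $[g,c+a,t]=[g,c,t+h(a)]$ for every $k$-cycle $a$. Locally on $G$, the
chain $c$ can be chosen to depend smoothly on $g$. In the resulting charts,
the transition maps, the product and the inverse are all given by evaluating
$h$ on a smooth family of cycles. Lemma~\ref{lem:key} shows that such a
function is smooth and computes its derivative, from which the Lie bracket
follows. The only tools are Stokes' theorem and the prism operator of singular
homology. Disconnected groups need no separate treatment.

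The outcome is Theorem~\ref{thm:general}. By Poincar\'e duality it contains
the theorem of~\cite{DJNV21}, which we restate as Theorem~\ref{thm:compact}.
It also contains the noncompact version \cite[Cor.~5.5]{DJNV21}, and shows
that the homology class there need not be represented by a manifold.

The ingredients have precedents. For $k=1$ and $z$ a point, $\widehat G_z$ is
the group of triples (group element, path, phase) of Pressley and Segal
\cite[\S4.4]{PS86}. Charts made from straight paths are standard in that
setting, cf.~\cite[App.~B]{DJNV21}. Losik and Michor \cite{LM06} integrate
over a singular cycle with invariant homology class to obtain real group
cocycles from exact forms. Singular cycles also enter Neeb's period formula
\cite[Thm.~3.18]{Ne07}, and Maruyama \cite{Ma20} builds circle-valued cocycles
on symplectomorphism groups from singular cochains. Lemma~\ref{lem:key} is a
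version of two familiar facts, Stokes' theorem with parameters and the
homotopy formula for differential characters. Our contribution is the
observation that the Pressley--Segal construction, with chains in place of
paths, proves the whole theorem, including smoothness.

\paragraph*{Notation:} The circle $\T=\R/\Z$ is written additively. The
manifold $M$ is finite-dimensional, second countable and without boundary.
Lie groups and parameter manifolds are modelled on locally convex spaces, and
a map is smooth if its iterated directional derivatives exist and are
continuous. A \emph{smooth central extension} is a central extension of Lie
groups which is a locally trivial principal bundle. We write $X^l$ for the
left invariant vector field of $X\in\fg$, so that $[X^l,Y^l]=[X,Y]^l$. The
derivative of $g\mapsto gm$ at the identity $e$ is $X\mapsto -X_M(m)$. This
sign makes $X\mapsto X_M$ a Lie algebra homomorphism, and it has no effect
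on~$\tau_z$.

\section{Differential characters and families of chains}

We denote by $Z_j(M)\subseteq C_j(M)$ the smooth singular $j$-cycles and
$j$-chains with integer coefficients. They compute the singular homology
of~$M$. Following Cheeger and Simons \cite{CS85}, a \emph{differential
character with curvature $\om$} is a homomorphism $h\colon Z_k(M)\to\T$ such
that
\begin{equation}\label{eq:char}
 h(\pa b)=\int_b\om \mod\Z \qquad\text{for all } b\in C_{k+1}(M).
\end{equation}
Every closed form with integral periods is a curvature: formula
\eqref{eq:char} defines $h$ on boundaries, and $h$ extends to $Z_k(M)$ because
$\T$ is divisible. Applying \eqref{eq:char} to small simplices shows that $h$
determines $\om$. In particular, a diffeomorphism that preserves $h$ also
preserves~$\om$.

From now on we fix $h$, together with a smooth action of a Lie group $G$
on~$M$.

\subsection{Families of chains}

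A \emph{family of $j$-chains} over a manifold $U$ is an element $c$ of the
free abelian group generated by the smooth maps
$\sigma\colon U\times\Delta^j\to M$. Equations between families are always
meant in this group. The boundary $\pa\sigma$ is the alternating sum of the
restrictions of $\sigma$ to the faces of $\Delta^j$.

A family can be evaluated at $u\in U$, which gives a chain $c_u\in C_j(M)$.
It can be pulled back along a smooth map $V\to U$. It can also be translated
by a smooth map $\gamma\colon U\to G$, via
$(\gamma\sigma)(u,p)=\gamma(u)\sigma(u,p)$. These three operations commute
with~$\pa$. We regard ordinary chains as constant families.

Suppose that $U$ is a convex open subset of the model space, and let
$u_0\in U$. The standard triangulation of the prism $[0,1]\times\Delta^j$
turns the map
\[
 (u,s,p)\mapsto\sigma\bigl(u_0+s(u-u_0),p\bigr)
\]
into a family $P\sigma$ of $(j+1)$-chains over $U$. Extend $P$ additively.
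The boundary of the prism consists of its top, bottom and sides, which gives
the usual formula $\pa Pc=c-c_{u_0}-P\pa c$
(see \cite[proof of Thm.~2.10]{Ha02}). Thus
\begin{equation}\label{eq:prism}
 \pa Pc=c-c_{u_0}\qquad\text{if }\pa c=0 .
\end{equation}

A family $c$ of $k$-chains over any $U$ defines a $1$-form $A_c$ on $U$, and
a family $b$ of $(k-1)$-chains defines a $2$-form $F_b$. Both depend
additively on the family. On generators they are given, for $v,w\in T_uU$, by
\[
 A_\sigma(v):=\int_{\{u\}\times\Delta^k} i_v\sigma^*\om,\qquad
 F_\sigma(v,w):=\int_{\{u\}\times\Delta^{k-1}} i_vi_w\sigma^*\om .
\]
These forms are smooth, by differentiation under the integral over a compact
simplex. They are compatible with pull-back, they vanish for constant
families, and they are unchanged if the family is translated by a fixed
element of $G$ that preserves~$\om$.

\begin{lemma}\label{lem:key}
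Let $c$ be a family of $k$-chains over $U$.
\begin{enumerate}
\item[\rm(i)] If $\pa c=0$, then the function $u\mapsto h(c_u)$ is smooth,
with differential $A_c$.
\item[\rm(ii)] In general, $\dif A_c=F_{\pa c}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both claims are local, so we may assume that $U$ is convex.

(i) Let $u_0\in U$. By \eqref{eq:prism}, \eqref{eq:char} and Fubini's theorem,
\[
 h(c_u)-h(c_{u_0})=\int_{(Pc)_u}\om
 =\int_0^1 (A_c)_{u_0+s(u-u_0)}(u-u_0)\,\dif s \mod\Z .
\]
The last integral is smooth in $u$, and its derivative at $u_0$ is
$(A_c)_{u_0}$.

(ii) It suffices to treat a generator $\sigma$. Regard $v$ and $w$ as constant
vector fields. After restricting to an affine subspace parallel to them, we
may assume that $U$ is finite-dimensional. Since $\eta=\sigma^*\om$ is closed
and $[v,w]=0$, Cartan's formula gives
\[
 L_vi_w\eta-L_wi_v\eta=\dif\, i_vi_w\eta .
\]
Integrate over $\{u\}\times\Delta^k$. The left side gives
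$\dif A_\sigma(v,w)$, and the right side gives $F_{\pa\sigma}(v,w)$ by Stokes'
theorem.
\end{proof}

\subsection{Actions that preserve a character}

The next proposition is well known, cf.~\cite[\S3]{DJNV21}. It serves only to
relate the hypothesis on $h$ to exact actions.

\begin{proposition}\label{prop:exact}
If $G$ preserves $h$, then the action is exact. If $G$ is connected and the
action is exact, then $G$ preserves $h$ and acts trivially on homology.
\end{proposition}

\begin{proof}
In both cases $G$ preserves $\om$. For $a\in Z_k(M)$,
Lemma~\ref{lem:key}(i) shows that the derivative of $g\mapsto h(ga)$ along
$X^l$ is the constant $-\int_a i_{X_M}\om$. By de Rham's theorem, this
vanishes for all $a$ if and only if $i_{X_M}\om$ is exact. Finally, for any
cycle $z$, the homology class of $gz$ is locally constant in $g$
by~\eqref{eq:prism}.
\end{proof}

\section{Central extensions associated to a cycle}

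Assume now that $G$ preserves $h$, and let $z\in Z_{k-1}(M)$ be a cycle whose
class in $H_{k-1}(M,\Z)$ is fixed by $G$. The set
\[
 E:=\{(g,c)\in G\times C_k(M)\;:\;\pa c=z-gz\}
\]
is a group with product $(g,c)(g',c')=(gg',c+gc')$ and inverse
$(g,c)^{-1}=(g^{-1},-g^{-1}c)$. The projection $E\to G$ is onto because $G$
fixes $[z]$. Its kernel is $Z_k(M)$, on which conjugation by $(g,c)$ is the
map $a\mapsto ga$. Since $h(ga)=h(a)$, the elements $(e,a,-h(a))$ with
$a\in Z_k(M)$ form a normal subgroup of $E\times\T$. Let $\widehat G_z$ be the
quotient. Its elements satisfy
\begin{equation}\label{eq:rel}
 [g,c,t]=[g,c',t+h(c-c')]\qquad\text{for }(g,c),(g,c')\in E,
\end{equation}
and for fixed $(g,c)\in E$, the map $t\mapsto[g,c,t]$ is a bijection from $\T$
onto the fiber over $g$. We thus have a central extension of abstract groups
\begin{equation}\label{eq:ext}
 \T\longrightarrow\widehat G_z\stackrel{q}{\longrightarrow}G .
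\end{equation}

\subsection{Smooth Lie group extensions}

Write $gz$ for the family over $G$ obtained by translating $z$. A
\emph{filling} over an open set $U\subseteq G$ is a family $c$ of $k$-chains
over $U$ with $\pa c=z-gz$. Fillings exist near every $g_0\in G$. Indeed,
choose a chain $b$ with $\pa b=z-g_0z$ and a convex chart centered at $g_0$.
Then $c:=b-P(gz)$ is a filling by~\eqref{eq:prism}. Every filling gives a
bijection
\[
 \ph_c\colon U\times\T\to q^{-1}(U),\qquad \ph_c(g,t):=[g,c_g,t].
\]

\begin{proposition}\label{prop:smooth}
The maps $\ph_c$ are local trivializations that make \eqref{eq:ext} a smooth
central extension.
\end{proposition}

\begin{proof}
Let $c$, $c'$ and $c''$ be fillings. By \eqref{eq:rel}, we have
\begin{align}
 \ph_c(g,t)&=\ph_{c'}\bigl(g,\;t+h(c_g-c'_g)\bigr),\label{eq:trans}\\
 \ph_c(g,t)\,\ph_{c'}(g',t')
 &=\ph_{c''}\bigl(gg',\;t+t'+h(c_g+gc'_{g'}-c''_{gg'})\bigr),\label{eq:mult}\\
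 \ph_c(g,t)^{-1}
 &=\ph_{c'}\bigl(g^{-1},\;-t-h(g^{-1}c_g+c'_{g^{-1}})\bigr),\label{eq:inv}
\end{align}
on the open sets where both sides are defined. In each line, the argument of
$h$ is a family with boundary zero. In \eqref{eq:mult}, for example, the
boundary is
\[
 (z-gz)+g(z-g'z)-(z-gg'z)=0 .
\]
By Lemma~\ref{lem:key}(i), the three terms involving $h$ are smooth functions.
So \eqref{eq:trans} makes $\widehat G_z$ a smooth principal $\T$-bundle over
$G$, and by \eqref{eq:mult} and \eqref{eq:inv} its multiplication and
inversion are smooth.
\end{proof}

\subsection{Extensions at the Lie algebra level}

It remains to compute the bracket of two left invariant vector fields
on~$\widehat G_z$.

\begin{theorem}\label{thm:general}
Let $M$ be a manifold, and let $h$ be a differential character with curvature
$\om\in\Omega^{k+1}(M)$. Let a Lie group $G$ act smoothly on $M$, preserving
$h$ and the homology class of $z\in Z_{k-1}(M)$. Then
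$\T\to\widehat G_z\to G$ is a smooth central extension with Lie algebra
cocycle
\[
 \tau_z(X,Y)=\int_z i_{X_M}i_{Y_M}\om .
\]
If $G$ is a Fr\'echet--Lie group, then so is $\widehat G_z$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:smooth}, the extension is smooth and $\widehat G_z$
is modelled on $\fg\oplus\R$. Choose a filling $c$ near $e$. After subtracting
the constant cycle $c_e$, we may assume that $c_e=0$, so that $\ph_c(e,0)$ is
the identity. We work in the trivialization $\ph_c$ and put $A:=A_c$.

Take $c=c'=c''$ in \eqref{eq:mult} and fix $g$. By Lemma~\ref{lem:key}(i) and
$g^*\om=\om$, the derivative of $g'\mapsto h(c_g+gc_{g'}-c_{gg'})$ at $e$ in
the direction $X$ is $A_e(X)-A_g(X^l)$. Hence the left invariant vector field
with value $(X,x-A_e(X))$ at the identity is
\[
 \xi_{X,x}=X^l+\bigl(x-A(X^l)\bigr)\pa_t .
\]
The map $(X,x)\mapsto\xi_{X,x}$ identifies $\fg\oplus\R$ with the Lie algebra
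of $\widehat G_z$ as a topological vector space, compatibly with the inclusion
of $\R$ and the projection to~$\fg$. We have
\begin{align*}
 [\xi_{X,x},\xi_{Y,y}]
 &=[X,Y]^l-\bigl(X^l(A(Y^l))-Y^l(A(X^l))\bigr)\pa_t\\
 &=\xi_{[X,Y],0}-\dif A(X^l,Y^l)\,\pa_t .
\end{align*}
Evaluating at the identity, we find that the cocycle is $-(\dif A)_e$. Since
$\pa c=z-gz$ and $z$ is a constant family, Lemma~\ref{lem:key}(ii) gives
\[
 -(\dif A)_e(X,Y)=(F_{gz})_e(X,Y)=\int_z i_{X_M}i_{Y_M}\om .\qedhere
\]
\end{proof}

\subsection{The lattice of integrable classes}

We now translate Theorem~\ref{thm:general} into the statements
of~\cite{DJNV21}. There, the class of $\widehat\fg_\lambda$ in the continuous
cohomology $H^2(\fg,\R)$ is denoted by $i_\fg^*\Xi_\om(\lambda)$. It is
defined by extending $\lambda$ to a continuous linear functional on the pairs
$(v,[\psi])$, with $v$ a vector field and $\dif\psi=i_v\om$, and applying this
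functional to the bracket. If $\lambda$ is integration over $z$, then
$(v,[\psi])\mapsto\int_z\psi$ is such an extension. So, in agreement with
\eqref{eq:tau},
\begin{equation}\label{eq:xi}
 i_\fg^*\Xi_\om(\lambda)=[\tau_z].
\end{equation}

\begin{theorem}[Compact version, {\cite[Thm.~5.4]{DJNV21}}]\label{thm:compact}
Let $h$ be a differential character with curvature $\om\in\Omega^{k+1}(M)$ on
a compact oriented $n$-manifold $M$. Suppose that a Fr\'echet--Lie group $G$
acts smoothly on $M$ by diffeomorphisms that preserve $h$ and are homotopic to
the identity. Let $[\beta]\in H^{n-k+1}(M,\R)$ be an integral class, and
define $\lambda\in H^{k-1}(M,\R)^*$ by
$\lambda([\psi])=\int_M\psi\wedge\beta$. Then $i_\fg^*\Xi_\om(\lambda)$ is the
class of a smooth central extension of $G$ by~$\T$.
\end{theorem}

\begin{proof}
By Poincar\'e duality over $\Z$, there is a cycle $z\in Z_{k-1}(M)$ with
$\int_M\psi\wedge\beta=\int_z\psi$ for all closed $(k-1)$-forms $\psi$. Maps
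homotopic to the identity fix $[z]$. Now apply Theorem~\ref{thm:general}
and~\eqref{eq:xi}.
\end{proof}

Compactness and orientability were used only to convert $\beta$ into a cycle.

\begin{corollary}[Noncompact version]\label{cor:noncompact}
Let $\om$ be a closed $(k+1)$-form with integral periods on any manifold $M$,
and let a Lie group $G$ act smoothly on $M$. Let $\lambda$ be the pairing with
a class $[z]\in H_{k-1}(M,\Z)$. Then $\widehat\fg_\lambda$ is integrable in
each of the following cases:
\begin{enumerate}
\item[\rm(i)] $G$ fixes $[z]$ and preserves a differential character with
curvature $\om$;
\item[\rm(ii)] $G$ is connected and the action is exact.
\end{enumerate}
\end{corollary}

\begin{proof}
Case (i) is Theorem~\ref{thm:general} combined with \eqref{eq:tau}. In case
(ii), choose any character with curvature $\om$. Then (i) holds by
Proposition~\ref{prop:exact}.
\end{proof}

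In \cite[Cor.~5.5]{DJNV21}, the class is of the form $\Phi_*[S]$ for a smooth
map $\Phi$ from a closed oriented $(k-1)$-manifold $S$ to $M$, and
$g\circ\Phi$ is assumed to be homotopic to $\Phi$ for all $g\in G$. Such a
class is fixed by $G$, so that result is an instance of case~(i).

\subsection{The volume-preserving case}

Let $\om=\mu$ be a volume form of integral total volume on a compact connected
$n$-manifold, and let $G$ be a connected Lie group with an exact action. Let
$z$ be the fundamental cycle of a triangulated closed oriented submanifold $N$
of codimension two. Then $\widehat G_z$ integrates the Lichnerowicz cocycle
$\int_N i_{X_M}i_{Y_M}\mu$. An element of this group is represented by
$g\in G$, a singular hypersurface spanning $N$ and $gN$, and a phase. If two
such hypersurfaces bound a region, then the corresponding phases differ by its
signed volume.

\end{document}
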